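\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\IM}{\mathbb{M}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Iin}{\mathbf{1}}
\newcommand{\Univ}{\mathrm{Univ}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Sch}{\mathrm{S}}
\newcommand{\Cstar}{\mathrm{C}^*}
\DeclareMathOperator{\Roe}{\mathrm{C}^*_{\mathrm{u}}}
\DeclareMathOperator{\Ql}{\mathrm{C}^*_{\mathrm{ql}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\tnorm}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
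\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Optimal embeddings into the universal Roe algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Nishikawa embedded $\prod_n\IM_n$ into the universal Roe algebra by finding copies of $\IM_n$ in $\IM_N$ whose contractions are all close to matrices with few nonzero entries in each row and column. We determine the least possible number of such entries, up to a universal constant factor, for all $n\leq N$ and all errors $\ve\leq\frac12$. In particular, blocks of sizes $N_n$ can carry the embedding exactly when $n=O(\log N_n)$.

We then decide which uniform Roe algebras with finite-dimensional fibers of varying dimension embed into the universal Roe algebra. Over a connected graph of bounded degree, the condition is that the dimension grows at most linearly. For the universal quasi-local algebra, it is that the dimension grows at most exponentially. Hence the latter algebra embeds into no uniform Roe algebra of a uniformly locally finite coarse space, and into no reduced $\Cstar$-algebra of an \'etale groupoid.
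\end{abstract}
\maketitle

\section{Introduction}

The uniform Roe algebra of a uniformly locally finite (ulf) coarse space $X$ is the norm closure of the operators on $\ell_2X$ that are supported on an entourage \cite{Roe03}. It is contained in the quasi-local algebra, and one way to tell the two apart is to ask which $\Cstar$-algebras they contain. For metric spaces the test algebra is $\prod_n\IM_n$. Answering a question from \cite{BB+24}, Ozawa \cite{Oza25} showed that it is never contained in the former, and that it is contained in the latter in the presence of expanders. Nishikawa \cite{Nis26} found that this test breaks down for nonmetrizable spaces, because $\prod_n\IM_n$ embeds into the universal Roe algebra of Manuilov \cite{Man19}. Such an embedding is also obtained in \cite{URQ26}.

In this paper we give the optimal form of Nishikawa's theorem, first for a single matrix algebra and then for infinite algebras assembled from matrix blocks. We keep the terminology of \cite{Nis26}.

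\begin{defn}
The \emph{width} of a set $\Sigma\subset X\times X'$ is the supremum of the sizes of its rows and columns. Let $T\colon\ell_2X'\to\ell_2X$ be bounded.
\begin{itemize}
\item $T$ is \emph{$d$-width} if the support of its matrix has width at most $d$, and \emph{$\ve$-$d$-width} if $\norm{T-T'}\leq\ve$ for some $d$-width $T'$.
\item $T$ is \emph{$\ve$-$d$-quasi-local} if, for some $\Sigma$ of width at most $d$, one has $\norm{\Iin_AT\Iin_B}\leq\ve$ whenever $A\times B$ misses $\Sigma$.
\item A vector is \emph{$d$-sparse} if it has at most $d$ nonzero coordinates, and \emph{$\ve$-$d$-sparse} if it lies within $\ve$ of a $d$-sparse vector.
\end{itemize}
For any set $X$, let $\Roe\Univ_X$ be the closure of the operators of finite width on $\ell_2X$. It contains the uniform Roe algebra of every ulf coarse structure on $X$. The \emph{universal Roe algebra} is $\Roe\Univ\coloneqq\Roe\Univ_\IN$. The algebra $\Ql\Univ$ consists of the operators on $\ell_2\IN$ that, for each $\ve>0$, are $\ve$-$d$-quasi-local for some $d$.
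\end{defn}

The quantitative part of \cite[Thm.~A]{Nis26} says that a random copy of $\IM_n$ in $\IM_N$ has all of its contractions $\ve$-$d$-width, with $d$ depending only on $\ve$, once $N\geq\exp(C_\ve n)$. The embedding of $\prod_n\IM_n$ is then built from blocks of superexponential size. In the other direction, a counting argument \cite[\S3.2]{Nis26} excludes \emph{random} projections of rank much larger than $\log N$. Our first theorem gives matching bounds in all three parameters, and the lower bound applies to every embedding. For $1\leq n\leq N$ and $0<\ve\leq\frac12$, put
\[
\kappa\coloneqq1+\frac{n}{\log(eN/n)},\qquad
D=D(n,N,\ve)\coloneqq\frac{\kappa}{\ve^2}\Bigl(1+\frac{\log(1/\ve)}{\log2\kappa}\Bigr)^2.
\]

\begin{thmA}\label{A}
The least $d$ for which some embedding $\IM_n\to\IM_N$ sends every contraction to an $\ve$-$d$-width matrix is $\min\{n,D\}$, up to a universal constant factor. More precisely, there are universal constants $c,C>0$ such that the following hold.
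\begin{enumerate}
\item If $\vp\colon\IM_n\to\IM_N$ is a nonzero $*$-homomorphism and $\vp(a)$ is $\ve$-$d$-width for every contraction $a$, then $d\geq c\min\{n,D\}$.
\item Suppose that $N\geq(4\ve)^{-20}n$, which is automatic if $D\leq n$. Let $V\colon\IC^n\to\IC^N$ be a Haar random isometry. With probability at least $1-\exp(-c\ve^2N)$, the matrix $VaV^*$ is $\ve$-$CD$-width for every contraction $a\in\IM_n$.
\end{enumerate}
\end{thmA}

Thus the blocks need to have exponential size, and any exponential rate works for all $\ve$ at once.

\begin{cor}\label{threshold}
Partition $\IN$ into sets of sizes $N_n\geq n$. There are embeddings $\vp_n\colon\IM_n\to\IM_{N_n}$ with $\prod_n\vp_n(\IM_n)\subset\Roe\Univ$ if and only if $n=O(\log N_n)$. In that case Haar random embeddings of multiplicity one work almost surely.
\end{cor}

Next we allow operators between different blocks.

\begin{defn}
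Let $Y$ be a countable ulf coarse space, not necessarily connected, and let $k\colon Y\to\IN=\{1,2,\dots\}$. Put $\cH_y\coloneqq\IC^{k(y)}$. We write $\Roe(Y,k)$ for the norm closure of the bounded operators on $\bigoplus_y\cH_y$ whose block matrix is supported on an entourage. A function $\ell\colon Y\to\IR$ is \emph{bornologous} if $\abs{\ell(y)-\ell(y')}$ is bounded on each entourage.
\end{defn}

\begin{thmA}\label{B}
The following are equivalent.
\begin{enumerate}
\item $\Roe(Y,k)$ embeds into $\Roe\Univ$.
\item $\Roe(Y,k)$ embeds into the uniform Roe algebra of some ulf coarse space, of any cardinality.
\item $k$ is bounded above by a bornologous function.
\end{enumerate}
\end{thmA}

Here an embedding is any injective $*$-homomorphism. It need not be unital or strongly continuous. If every entourage lies in the diagonal, then all functions are bornologous and we recover the embedding of $\prod_n\IM_n$. If $Y$ is a connected graph of bounded degree, then (3) says that $k$ grows at most linearly in the distance from a base point. For example, the closure of the block band operators on $\bigoplus_n\IC^{k(n)}$ embeds into $\Roe\Univ$ exactly when $k(n)=O(n)$. When the target is the uniform Roe algebra of a ulf metric space, Ozawa's theorem forces $k$ to be bounded.

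For the quasi-local algebra the threshold is exponentially higher. This supplies test algebras that replace $\prod_n\IM_n$ outside the metrizable setting.

\begin{thmA}\label{C}
$\Roe(Y,k)$ embeds into $\Ql\Univ$ if and only if $\log k$ is bounded above by a bornologous function.

Consequently, $\Ql\Univ$ embeds neither into the uniform Roe algebra of a ulf coarse space nor into the reduced $\Cstar$-algebra of a locally compact \'etale groupoid.
\end{thmA}

We do not settle the question of \cite{Nis26} whether every separable $\Cstar$-algebra embeds into $\Roe\Univ$. Theorem~\ref{B} does show that the method used there for the quasi-local algebra cannot be carried over; see Remark~\ref{last}.

\subsection*{Outline of the proofs}
The upper bound in Theorem~\ref{A} keeps two ingredients of \cite{Nis26}, the Ornstein--Uhlenbeck semigroup and a sparsification based on \cite{KLS20}. We sample the kernel of the semigroup directly, which avoids the cost of partitioning Gaussian space. The lower bound comes from pairing $\vp(u)$, for a Haar unitary $u$, with a test matrix that has both small entries and small trace norm.

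For Theorems~\ref{B} and~\ref{C}, an embedding attaches a number $m(y)$ to each $y\in Y$, which measures how sparse a vector over $y$ can be. We show that $\log m$ is bornologous. The lower bound of Theorem~\ref{A} gives $k=O(1+\log m)$, while quasi-locality gives only $k=O(m)$.

\subsection*{Notations}
We write $[N]=\{1,\dots,N\}$, and $\Iin_B$ is the coordinate projection onto $B$. The letters $c,C$ denote positive universal constants that may change from line to line. The operator, Hilbert--Schmidt and trace norms are $\norm{\cdot}$, $\norm{\cdot}_\HS$ and $\norm{\cdot}_{\Tr}$. The \emph{Schur norm} $\norm{T}_\Sch$ is the supremum of the $\ell_1$-norms of the rows and columns of $T$. For vectors, functions and random variables, $\norm{\cdot}_p$ is the $L^p$-norm. A \emph{Gaussian matrix} of size $N\times n$ has independent complex Gaussian entries of mean zero and variance $1/N$. For $n\leq N$, its polar part is a Haar random isometry.

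\section{Proof of Theorem A}

Throughout this section,
\[
\theta\coloneqq n/N,\qquad L\coloneqq\log(e/\theta)\geq1,\qquad\kappa=1+n/L.
\]
We first explain where $D$ comes from. If $G$ is a Gaussian matrix, then $GG^*$ is a sample of the kernel of the projection onto linear functions in Gaussian space. That projection is a derivative, at $\rho=0$, of the Ornstein--Uhlenbeck operators with correlation $\rho$, and these have Schur norm one. A sample of $N$ points represents such an operator well only if $\rho\lesssim\kappa^{-1/2}$. Numerical differentiation on an interval of this length costs a Schur norm of order $\ve\sqrt D$, and sparsification turns Schur norm $s$ into width $(s/\ve)^2$.

\subsection{Preliminaries}
We use two standard facts. Let $W$ be a Gaussian matrix or a Haar random isometry of size $N\times n$, and let $f$ be a real function that is $1$-Lipschitz for $\norm{\cdot}_\HS$. If $m$ is the mean or a median of $f(W)$, then
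\begin{equation}\label{conc}
\IP[\abs{f(W)-m}\geq t]\leq2\exp(-cNt^2);
\end{equation}
see \cite[\S5.2]{Ver18} and \cite[Ch.~5]{Mec19}. Next, if $Z$ is a $b\times n$ matrix of independent standard complex Gaussians and $\abs Z=(Z^*Z)^{1/2}$, then
\begin{equation}\label{sing}
\IP\Bigl[\norm[\big]{\abs Z-\sqrt b}>C(\sqrt n+t)\Bigr]\leq2e^{-t^2};
\end{equation}
see \cite[Thm.~4.6.1]{Ver18}, whose proof is the same over $\IC$.

\begin{lem}[{\cite[\S3.1]{Nis26}}]\label{sparsify}
A finite matrix $T$ with $\norm T_\Sch\leq s$ is $\ve$-$C(s/\ve)^2$-width for every $\ve>0$.
\end{lem}

In \cite{Nis26} this is deduced from \cite{KLS20} for square matrices with nonnegative entries, $s=1$ and $\ve<1$. The general case follows by padding with zeros, scaling, and splitting $T$ into four nonnegative parts. For $\ve\geq s$ the zero matrix is an approximant.

\begin{lem}\label{small}
Let $G$ be an $N\times n$ Gaussian matrix with polar part $V$. With probability at least $\frac9{10}$, one has $\norm{G-V}\leq C\sqrt\theta$ and
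\[
\norm{\Iin_BV}\leq C\bigl(\sqrt\theta+(\abs B/N)^{1/3}\bigr)\quad\text{for all }B\subset[N].
\]
\end{lem}

\begin{proof}
The first estimate follows from \eqref{sing} with $t=2$. For $\abs B=b\geq1$, apply \eqref{sing} to $\sqrt N\Iin_BG$ with $t^2=10b\log(eN/b)$. There are at most $(eN/b)^b$ such sets, so these estimates fail with total probability at most $2\sum_{b\geq1}e^{-9b}$. Finally, $\sqrt{\delta\log(e/\delta)}\leq C\delta^{1/3}$ for $0<\delta\leq1$.
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{upper}
There is a universal constant $C_0\geq1$ with the following property. If $\theta^{1/10}\leq\ve\leq\frac12$ and $V\colon\IC^n\to\IC^N$ is a Haar random isometry, then with probability at least $\frac12$ the matrix $VaV^*$ is $C_0\ve$-$C_0D$-width for every contraction $a$.
\end{prop}

In this subsection we assume $\theta^{1/10}\leq\ve\leq\frac12$ and set
\[
\tau\coloneqq\frac1{25\sqrt\kappa},\qquad
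J\coloneqq\Bigl\lceil\frac{2\log(1/\ve)}{\log2\kappa}\Bigr\rceil,\qquad
s\coloneqq\frac J\tau,\qquad
\eta\coloneqq\sqrt n\,\theta^{1/5}.
\]
Since $n/L\leq\kappa\leq2n$ and $\log(1/\ve)\leq L$, we have
\begin{equation}\label{param}
n\tau^2\leq L/625,\qquad \sqrt{n/L}\leq s\leq CL\sqrt n,\qquad s^2\leq C\ve^2D.
\end{equation}
We often use that a fixed power of $L$ times a fixed positive power of $\theta$ is bounded. Define a norm on $\IM_N$ by
\[
\tnorm A\coloneqq\inf_{A=A_1+A_2+A_3}\Bigl(\frac{\norm{A_1}}\ve+\frac{\norm{A_2}_\Sch}s+\frac{\norm{A_3}_\HS}\eta\Bigr).
\]
It does not increase when rows or columns are replaced by zero. The third term will let us treat all contractions at once even if $N$ is much smaller than $n^2$. It is removed at the end.

The next lemma is the device behind Pisier's logarithmic bound for the $K$-convexity constant; see \cite[Ch.~2]{Pis89}.

\begin{lem}\label{diff}
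There is a real measure $\mu$ on $[-\tau,\tau]$, of total variation at most $s$, such that $\abs{\int\rho^j\,d\mu(\rho)-\delta_{j,1}}\leq\ve$ for all $j\geq0$.
\end{lem}

\begin{proof}
Bernstein's inequality gives $\abs{p'(0)}\leq s\max_{[-\tau,\tau]}\abs p$ for polynomials $p$ of degree at most $J$. By the Hahn--Banach theorem, some $\mu$ of total variation at most $s$ satisfies $\int p\,d\mu=p'(0)$ for all these $p$. For $j>J$, the $j$-th moment of $\mu$ has modulus at most $J\tau^J\leq(2\tau)^J\leq(2\kappa)^{-J/2}\leq\ve$.
\end{proof}

Let $\gamma$ be the standard complex Gaussian measure on $\IC^n$. Let $z_x,w_y$ $(x,y\in[N])$ be independent samples from $\gamma$. For a real kernel $K\in L^4(\gamma\times\gamma)$, put
\[
[K]\coloneqq\bigl(N^{-1}K(z_x,w_y)\bigr)_{x,y}\in\IM_N.
\]

\begin{lem}\label{sample}
\leavevmode
\begin{enumerate}
\item If the integral operator of $K$ has norm at most $\ve$, then
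\[\IE\dist_\HS\bigl([K],\{A:\norm A\leq\ve\}\bigr)\leq\norm K_4^2\,\ve^{-1}N^{-1/2}.\]
\item If $K\geq0$ has integral one in each variable, then
\[\IE\dist_\HS\bigl([K],\{A:\norm A_\Sch\leq2\}\bigr)\leq2\norm K_4^{3/2}N^{-1/4}.\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\xi$ be a random vector in a separable Hilbert space with $S\coloneqq\IE[\xi\xi^*]\leq\ve^2$. Let $A$ be the operator on $\IC^N$ whose columns are independent copies of $\xi/\sqrt N$. Put $Q\coloneqq\min\{1,\ve/\abs A\}$, so that $Q$ is a contraction and $\norm{AQ}\leq\ve$. We claim that
\begin{equation}\label{trunc}
\IE\norm{A-AQ}_\HS^2\leq\frac{\IE\norm\xi^4}{4\ve^2N}.
\end{equation}
Indeed, take orthonormal eigenvectors $e_i$ of $AA^*$ for the eigenvalues $\sigma_i^2>\ve^2$. Then
\[
2\ve(\sigma_i-\ve)\leq\sigma_i^2-\ve^2\leq\langle(AA^*-S)e_i,e_i\rangle.
\]
Hence $4\ve^2\norm{A-AQ}_\HS^2\leq\norm{AA^*-S}_\HS^2$. The right side has mean at most $\IE\norm\xi^4/N$, which proves the claim.

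First apply \eqref{trunc} to the vectors $K(z_x,\cdot)\in L^2(\gamma)$, for which $\IE\norm\xi^4\leq\norm K_4^4$. The resulting $A$ and $Q$ depend only on the $z_x$. Condition on these points and put $\zeta(w)\coloneqq(K(z_x,w)/\sqrt N)_x$. The columns of $[K]$ are $\zeta(w_y)/\sqrt N$, and $\int\zeta\zeta^*d\gamma=A^*A$. Therefore $\norm{[K]-Q[K]}_\HS^2$ has conditional mean $\norm{A-AQ}_\HS^2$. Moreover $\int(Q\zeta)(Q\zeta)^*d\gamma\leq\ve^2$, so \eqref{trunc} applies again, conditionally, to the matrix $Q[K]$. By Jensen's inequality, $\IE\norm{Q\zeta}^4\leq\norm K_4^4$. Each of the two steps thus contributes at most $\norm K_4^2/(2\ve\sqrt N)$ to the expected distance.

(2) Each row sum and column sum of $[K]$ has mean one and variance at most $\norm K_2^2/N$. Replace by zero the rows and columns whose sum exceeds $2$. A given entry is affected with probability at most $2\norm K_2^2/N$. By the Cauchy--Schwarz inequality, the squared Hilbert--Schmidt norm of the change has mean at most $\norm K_4^2(2\norm K_2^2/N)^{1/2}$.
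\end{proof}

\begin{lem}\label{one}
If $G,G'$ are independent $N\times n$ Gaussian matrices, then $\IE\tnorm{GG'^*}\leq C$.
\end{lem}

\begin{proof}
Identify $(\IC^n,\gamma)$ with standard real Gaussian space of dimension $2n$, after scaling by $\sqrt2$. Let $\Pi_j$ be the projection onto the Hermite polynomials of degree $j$. The kernel of $\Pi_1$ is $K_1(z,w)=2\operatorname{Re}\langle z,w\rangle$, and $\norm{K_1}_4\leq C\sqrt n$. The operator $\sum_j\rho^j\Pi_j$ has the Mehler kernel $M_\rho$, which is nonnegative and has integral one in each variable. It is a product of $2n$ factors
\[
(1-\rho^2)^{-1/2}\exp\Bigl(\frac{\rho u^2}{2(1+\rho)}-\frac{\rho v^2}{2(1-\rho)}\Bigr),
\]
where $u,v$ are the normalized sum and difference of corresponding real coordinates. These are independent standard Gaussians. For $\abs\rho\leq\tau$, integration gives
\[
\norm{M_\rho}_4^4=(1-\rho^2)^{-3n}(1-9\rho^2)^{-n}\leq e^{24n\tau^2}.
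\]
By \eqref{param}, $\norm{M_\rho}_4\leq2\theta^{-1/100}$.

Take $\mu$ from Lemma~\ref{diff} and put $R\coloneqq\int M_\rho\,d\mu(\rho)-K_1$. Its integral operator has norm at most $\ve$, and $\norm R_4\leq CL\sqrt n\,\theta^{-1/100}$. Lemma~\ref{sample}, together with \eqref{param} and $1/N\leq\theta$, yields
\begin{align*}
\IE\tnorm{[R]}&\leq1+\frac{\norm R_4^2}{\ve\eta\sqrt N}\leq1+CL^2\theta^{\frac12-\frac1{50}-\frac1{10}-\frac15}\leq C,\\
s\,\IE\tnorm{[M_\rho]}&\leq2+\frac{2s\norm{M_\rho}_4^{3/2}}{\eta N^{1/4}}\leq2+CL\theta^{\frac14-\frac3{200}-\frac15}\leq C.
\end{align*}
So $\IE\tnorm{[K_1]}\leq C$. The entrywise real and imaginary parts of $2GG'^*$ are each distributed as $[K_1]$.
\end{proof}

\begin{lem}\label{all}
If $G$ is an $N\times n$ Gaussian matrix, then $\IE\sup_{\norm a\leq1}\tnorm{GaG^*}\leq C$.
\end{lem}

\begin{proof}
Let $G'$ be an independent copy of $G$. Choose a set $F$ of at most $5^{2n^2}$ unitaries that is $\frac12$-dense in $\mathrm U(n)$ for the operator norm. The unit ball of $\IM_n$ is the convex hull of $\mathrm U(n)$, so the supremum of any seminorm on the ball is at most twice its maximum on $F$.

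Fix $G'$. For $u\in F$, the function $G\mapsto\tnorm{GuG'^*}$ is $(\norm{G'}/\eta)$-Lipschitz for $\norm\cdot_\HS$. Its mean does not depend on $u$, because $Gu$ is distributed as $G$. By \eqref{conc} and the union bound,
\[
\IE_G\max_{u\in F}\tnorm{GuG'^*}\leq\IE_G\tnorm{GG'^*}+\frac{Cn\norm{G'}}{\eta\sqrt N}.
\]
Here $n/(\eta\sqrt N)=\theta^{3/10}\leq1$, and $\IE\norm{G'}^2\leq C$ by \eqref{sing}. Lemma~\ref{one} gives $\IE\sup_{\norm a\leq1}\tnorm{GaG'^*}\leq C$.

We finish by decoupling, as in \cite[\S6.1]{Ver18}. The off-diagonal part of $GaG^*$ is the average of $4\Iin_BGaG^*\Iin_{B^c}$ over all $B\subset[N]$. For fixed $B$, the pair $(\Iin_BG,\Iin_{B^c}G)$ is distributed as $(\Iin_BG,\Iin_{B^c}G')$. The diagonal part has Schur norm at most $\norm G^2$, and $s\geq1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{upper}]
Realize $V$ as the polar part of $G$, and note that $\sqrt\theta\leq\ve$. By Lemma~\ref{all} and Markov's inequality, there is a universal $C_1$ such that, with probability at least $\frac12$, the conclusions of Lemma~\ref{small} hold and $\tnorm{VaV^*}<C_1$ for all contractions $a$. On this event, fix $a$ and write $VaV^*=A_1+A_2+A_3$ with
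\[
\norm{A_1}\leq C_1\ve,\qquad\norm{A_2}_\Sch\leq C_1s,\qquad\norm{A_3}_\HS\leq C_1\eta.
\]
Let $B$ be the set of $x$ for which row $x$ or column $x$ of $A_3$ has Euclidean norm greater than $C_1s/\sqrt N$. Then $\abs B/N\leq2\eta^2/s^2\leq2L\theta^{2/5}$. By Lemma~\ref{small},
\[
\norm{\Iin_BV}\leq C\bigl(\theta^{1/2}+L^{1/3}\theta^{2/15}\bigr)\leq C\theta^{1/10}\leq C\ve.
\]
The matrix $T\coloneqq\Iin_{B^c}(A_2+A_3)\Iin_{B^c}$ satisfies $\norm T_\Sch\leq2C_1s$ and
\[\norm{VaV^*-T}\leq2\norm{\Iin_BV}+\norm{A_1}\leq C\ve.\]
By Lemma~\ref{sparsify} and \eqref{param}, $T$ is $\ve$-$CD$-width.
\end{proof}

\subsection{The lower bound}
For Theorem~\ref{B} we need a version that allows arbitrary multiplicity and asks only that one irreducible summand be nearly supported on $N$ points.

\begin{prop}\label{lower}
Let $X$ be a set, $\vp\colon\IM_n\to\IB(\ell_2X)$ a $*$-homomorphism, and $V\colon\IC^n\to\ell_2X$ an isometry with $\vp(a)V=Va$ for all $a$. Let $N\geq n$, and suppose that some $X_0\subset X$ with $\abs{X_0}\leq N$ satisfies $\norm{\Iin_{X_0}V}_\HS^2\geq0.99n$. If $0<\ve\leq\frac12$ and $\vp(u)$ is $\ve$-$d$-width for every unitary $u$, then $d\geq c\min\{n,D(n,N,\ve)\}$.
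\end{prop}

As in \cite{Oza25} we average over a group of unitaries, but now the support of the approximant may depend on the unitary. The test function is a truncated sine, in the spirit of Bourgain's example for the $K$-convexity constant \cite{Bou84}.

We choose new parameters for this subsection. With $c_0>0$ a small universal constant, put
\[
l\coloneqq\Bigl\lfloor\frac{\log(1/(2\ve))}{\log2\kappa}\Bigr\rfloor,\qquad J\coloneqq2l+1,\qquad s\coloneqq c_0\min\{J\sqrt\kappa,\sqrt n\},
\]
\[
\psi(t)\coloneqq\sum_{j=0}^l\frac{(-1)^js^{2j+1}}{(2j+1)!}\,t\abs t^{2j}\qquad(t\in\IC).
\]
Since $1+\log(1/\ve)/\log2\kappa\leq l+3\leq3J$, we have
\begin{equation}\label{slarge}
s^2/\ve^2\geq c\min\{n,D\}.
\end{equation}

\begin{lem}\label{sine}
Let $t$ be a coordinate of a uniformly random unit vector in $\IC^n$. If $c_0$ is small enough, then
\begin{enumerate}
\item $\sum_{j=0}^ls^{2j+1}/(2j+1)!\leq s/(2\ve)$;
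\item $\beta\coloneqq\IE[\overline{\psi(t)}\,t]\geq0.9s/n$ and $\norm{\psi(t)}_4\leq2s/\sqrt n$;
\item $N\,\IE\bigl[\abs{\psi(t)}^2\Iin_{\{\abs{\psi(t)}>2\}}\bigr]\leq10^{-4}s^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $l=0$ the sum is $s$. For $l\geq1$ it is at most $s\kappa^le^{c_0J}\leq s(2\kappa)^l\leq s/(2\ve)$.

(2) We have $\IE\abs t^{2j}=\binom{n+j-1}j^{-1}\leq j!/n^j$, and hence $\IE\exp(n\abs t^2/2)\leq2$. From $\abs{\psi(t)-st}\leq(s\abs t)^3e^{s\abs t}$ and $s\leq c_0\sqrt n$, we get
\[
\norm{\psi(t)-st}_4\leq C(s/\sqrt n)^3\leq s/(10\sqrt n).
\]
Both assertions follow, as $\beta$ is real, $\IE\abs t^2=1/n$ and $\IE\abs t^4\leq2/n^2$.

(3) The number $\abs{\psi(t)}$ is the modulus of the degree $J$ Taylor polynomial of the sine at $s\abs t$. If $s\abs t\leq J/e$, the remainder is at most $(J/e)^{J+2}/(J+2)!\leq1$. Thus $\abs{\psi(t)}>2$ forces $\abs t^2>(e^2c_0^2\kappa)^{-1}$. This is impossible if $\kappa\leq2$. If $\kappa>2$, then $\kappa\leq2n/L$, and the event has probability at most
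\[
2\exp\bigl(-L/(4e^2c_0^2)\bigr)\leq10^{-10}e^{-2L}.
\]
Now use the Cauchy--Schwarz inequality, (2), and $N/n\leq e^L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
All indices $x,y$ below range over $X_0$. Write $V^*\delta_x=\sqrt{p_x}f_x$ with unit vectors $f_x\in\IC^n$, so that $0.99n\leq\sum_xp_x\leq n$. Let $u$ be a Haar unitary. Each $t_{xy}\coloneqq f_x^*uf_y$ is distributed as $t$ in Lemma~\ref{sine}. The test matrix is
\[
K_{xy}\coloneqq\sqrt{p_xp_y}\,\psi(t_{xy}),
\]
and we write $\langle A,K\rangle\coloneqq\sum_{x,y}A_{xy}\overline{K_{xy}}$.

First, we bound $\IE\langle\vp(u),K\rangle$ from below. The matrix $\IE[\overline{\psi(t_{xy})}\,u]$ is unchanged under left multiplication by unitaries fixing $f_x$ and right multiplication by unitaries fixing $f_y$. Hence it equals $\beta f_xf_y^*$. Write $\vp(a)=\sum_iV_iaV_i^*$, where the $V_i$ are isometries with orthogonal ranges and one of them is $V$. Then
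\begin{equation}\label{signal}
\IE\langle\vp(u),K\rangle=\beta\sum_i\abs[\Big]{\sum_x(V_iV^*)_{xx}}^2\geq\beta(0.99n)^2\geq0.88sn.
\end{equation}

Second, for each $u$ write $\vp(u)=T+R$, where $T$ is $d$-width and $\norm R\leq\ve$. Define $W_j\delta_x\coloneqq\sqrt{p_x}\,f_x^{\otimes(j+1)}\otimes\bar f_x^{\otimes j}$. Then $\norm{W_j}_\HS^2\leq n$ and
\[
\bigl(\sqrt{p_xp_y}\,t_{xy}\abs{t_{xy}}^{2j}\bigr)_{x,y}=W_j^*\bigl(u^{\otimes(j+1)}\otimes\bar u^{\otimes j}\bigr)W_j.
\]
This matrix has trace norm at most $n$. By Lemma~\ref{sine}(1),
\begin{equation}\label{error}
\abs{\langle R,K\rangle}\leq\ve\norm K_{\Tr}\leq sn/2.
\end{equation}

Third, we bound $\langle T,K\rangle$. Fix $x$. Row $x$ of $T$ has at most $d$ nonzero entries, $\abs{T_{xy}}\leq\abs{\vp(u)_{xy}}+\abs{R_{xy}}$, and row $x$ of $R$ has Euclidean norm at most $\ve$. Therefore
\begin{align}\label{row}
\sum_y\abs{T_{xy}\psi(t_{xy})}\leq{}&\sqrt d\,\Bigl(\sum_y\abs{\vp(u)_{xy}\psi(t_{xy})}^2\Bigr)^{1/2}\\
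&+\ve\Bigl(4d+\sum_y\abs{\psi(t_{xy})}^2\Iin_{\{\abs{\psi(t_{xy})}>2\}}\Bigr)^{1/2}.\notag
\end{align}
The right side does not depend on the choice of $T$. Each entry $\vp(u)_{xy}$ has the form $\Tr(uM)$, so it has mean zero and $L^2$-norm $\norm M_\HS/\sqrt n$. By \eqref{conc} on $\mathrm U(n)$, its $L^4$-norm is at most $C$ times its $L^2$-norm. It follows that $\sum_y\norm{\vp(u)_{xy}}_4^2\leq C$. By Lemma~\ref{sine}(2) and (3), the right side of \eqref{row} has mean at most
\[
b\coloneqq Cs\sqrt{d/n}+2\ve\sqrt d+s/100.
\]
The same estimate holds for columns. Since $\sqrt{p_xp_y}\leq(p_x+p_y)/2$, the number $\abs{\langle T,K\rangle}$ is bounded by a random variable of mean at most $bn$.

Together with \eqref{signal} and \eqref{error}, this gives
\[0.37s\leq Cs\sqrt{d/n}+2\ve\sqrt d.\]
Hence $d\geq c\min\{n,s^2/\ve^2\}$, and \eqref{slarge} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
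Part (1) is Proposition~\ref{lower} with $X_0=X=[N]$.

For (2), put $\ve'\coloneqq\ve/(2C_0)$. The hypothesis says that $\ve\geq\frac14\theta^{1/20}$. If $\ve'<\theta^{1/10}$, it follows that $\theta\geq c$. Then $D\geq n/L\geq cN$, and every matrix in $\IM_N$ is $CD$-width. Otherwise Proposition~\ref{upper} applies to $\ve'$. Put $d\coloneqq C_0D(n,N,\ve')\leq CD$, and let $f(V)$ be the supremum, over contractions $a$, of the distance from $VaV^*$ to the $d$-width matrices. The function $f$ is $2$-Lipschitz, and $f(V)\leq\ve/2$ with probability at least $\frac12$. By \eqref{conc},
\[
\IP[f(V)\geq\ve]\leq\min\{\tfrac12,\,2e^{-c\ve^2N}\}\leq e^{-c\ve^2N/2}.
\]

If $D\leq n$, then $\ve^{-2}\leq L\leq16\theta^{-1/10}$, which is the hypothesis of (2). If $D>n$, the corner embedding has width $n$. This proves the first assertion of the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{threshold}]
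Suppose that $n=O(\log N_n)$, and fix $\ve$. Then $D(n,N_n,\ve)$ is bounded, and Theorem~\ref{A}(2) applies for large $n$ with summable failure probabilities. By the Borel--Cantelli lemma, almost surely one value of $d$ works for all large $n$, and we enlarge it to cover the other blocks. Now let $\ve$ run through a null sequence.

If $n/\log(eN_n)$ is unbounded, then so is $\min\{n,D(n,N_n,\frac12)\}$. For any embeddings $\vp_n$, Theorem~\ref{A}(1) gives contractions $a_n$ such that $\bigoplus_n\vp_n(a_n)$ is not $\frac12$-$d$-width for any $d$.
\end{proof}

\section{Proof of Theorem B}

The implication (1)$\Rightarrow$(2) is trivial.

\subsection{Proof of (3)$\Rightarrow$(1)}\label{construction}
Call a bounded family of operators \emph{equi-approximable} if, for each $\ve>0$, there is $d$ such that all of its members are $\ve$-$d$-width. Sums, products and adjoints of such families are again equi-approximable.

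\begin{lem}\label{chain}
There are isometries $V_n\colon\IC^n\to\ell_2[2^n]$ such that, for every $r$, the operators $V_maV_n^*$, where $\abs{m-n}\leq r$ and $a\colon\IC^n\to\IC^m$ is a contraction, form an equi-approximable family.
\end{lem}

\begin{proof}
Take independent Gaussian matrices $G_n$ of size $2^n\times n$, with polar parts $V_n$. Let $G_{n+1}'$ and $G_{n+1}''$ be the upper and lower halves of $G_{n+1}$. Then
\[
\widetilde G_n\coloneqq\begin{pmatrix}G_n&\sqrt2\,G_{n+1}'&\sqrt2\,G_{n+1}''\end{pmatrix}
\]
is a Gaussian matrix of size $2^n\times(3n+2)$. For $n\geq4$, let $\widetilde V_n$ be its polar part. Finitely many values of $n$ never affect equi-approximability.

For fixed $\ve$, the numbers $D(3n+2,2^n,\ve)$ are bounded. By Theorem~\ref{A}(2) and the Borel--Cantelli lemma, the operators $\widetilde V_nb\widetilde V_n^*$ with $\norm b\leq1$ are almost surely equi-approximable. By \eqref{sing} with $t=\sqrt n$, almost surely $\norm{G_n-V_n}\to0$ and $\norm{\widetilde G_n-\widetilde V_n}\to0$. Fix an outcome with these properties.

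The operators $\widetilde G_nb\widetilde G_n^*$ are then equi-approximable. They include $G_naG_n^*$ and both halves of $\sqrt2\,G_{n+1}aG_n^*$ for contractions $a$. This proves the case $r=1$. For $m>n$, with $\iota$ denoting the standard inclusions, we have
\[
V_maV_n^*=(V_ma\iota^*V_m^*)(V_m\iota V_{m-1}^*)\cdots(V_{n+1}\iota V_n^*).
\]
The general case follows from this and its adjoint.
\end{proof}

Suppose that $k\leq\ell$ with $\ell$ bornologous. Rounding up, we may assume that $\ell$ takes integer values. Regard $\cH_y$ as a subspace of $\IC^{\ell(y)}$, identify $\bigsqcup_y[2^{\ell(y)}]$ with a subset of $\IN$, and put $V\coloneqq\bigoplus_yV_{\ell(y)}|_{\cH_y}$.

An entourage has finite width, so it is a finite disjoint union of graphs of partial bijections. Let $a=(a_{yy'})$ be a contraction supported on one of these graphs. Then $VaV^*$ is the sum of the operators $V_{\ell(y)}a_{yy'}V_{\ell(y')}^*$, which occupy pairwise disjoint sets of rows and pairwise disjoint sets of columns. The differences $\abs{\ell(y)-\ell(y')}$ are bounded, so Lemma~\ref{chain} gives $VaV^*\in\Roe\Univ$. Hence $a\mapsto VaV^*$ is the required embedding.\qed

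\subsection{Proof of (2)$\Rightarrow$(3)}
The next two lemmas also cover the quasi-local algebra, for use in Theorem~\ref{C}. Call an operator \emph{$\ve$-$d$-confined} if, for every $m$, it maps $m$-sparse unit vectors to $\ve$-$dm$-sparse vectors. This is an approximate form of the support expansion studied in \cite{BES22}. Every $\ve$-$d$-width operator is $\ve$-$d$-quasi-local, and every $\ve$-$d$-quasi-local operator is $\ve$-$d$-confined.

The first lemma adapts the Baire category argument of Braga and Farah \cite{BF21} to maps that need not be strongly continuous.

\begin{lem}\label{uniform}
Let $\pi$ be a $*$-homomorphism from $\Roe(Y,k)$ into $\Roe\Univ_X$ for some set $X$ (resp.\ into $\Ql\Univ$). For each entourage $E$ and each $\ve>0$, there is $d\in\IN$ such that $\pi(a)$ is $\ve$-$d$-width (resp.\ $\ve$-$d$-confined) whenever $(y,y')\in E$ and $a\colon\cH_{y'}\to\cH_y$ is a contraction.
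\end{lem}

\begin{proof}
Consider the first case. If the assertion fails, there are $(y_j,y_j')\in E$ and contractions $a_j\colon\cH_{y_j'}\to\cH_{y_j}$ such that $\pi(a_j)$ is not $\ve$-$j$-width. The contractions for a fixed pair form a compact set, so each pair occurs only finitely often. Since $E$ has finite width, we may pass to a subsequence for which the sets $\{y_j,y_j'\}$ are pairwise disjoint.

A weak operator limit of $d$-width operators is $d$-width. Hence the $\ve$-$d$-width contractions form a weakly closed set, and a contraction is $\ve$-$d$-width as soon as all of its finite compressions are. So there is a countable set $X_1\subset X$ such that, for every $j$, the operator $\Iin_{X_1}\pi(a_j)\Iin_{X_1}$ is not $\ve$-$j$-width.

Let $e_j$ be the projection onto $\cH_{y_j'}$. For $I\subset\IN$, the strong sums $a_I\coloneqq\sum_{j\in I}a_j$ and $e_I\coloneqq\sum_{j\in I}e_j$ belong to $\Roe(Y,k)$. The projections
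\[
r_I\coloneqq\pi(e_I)-\sum_{j\in I}\pi(e_j)
\]
satisfy $r_Ir_{I'}=0$ whenever $I\cap I'$ is finite. Take an uncountable family of infinite sets with pairwise finite intersections. Each vector is annihilated by all but countably many of the corresponding $r_I$, so some infinite $I$ has $r_I\Iin_{X_1}=0$. For $I'\subset I$ we have $a_{I'}=a_{I'}e_I$, and therefore
\[
\Phi(I')\coloneqq\Iin_{X_1}\pi(a_{I'})\Iin_{X_1}=\sum_{j\in I'}\Iin_{X_1}\pi(a_j)\Iin_{X_1}.
\]
The $\pi(a_j)$ have orthogonal supports and orthogonal ranges, so $\Phi$ is strongly continuous on the Cantor space of subsets of $I$.

This space is covered by the closed sets
\[\{I':\Phi(I')\text{ is $\tfrac\ve2$-$d$-width}\},\qquad d\in\IN.\]
One of them has an interior point. It then contains a finite set $I_0$, together with $I_0\cup\{j\}$ for all large $j\in I$. Taking differences, we see that $\Phi(\{j\})$ is $\ve$-$2d$-width for all large $j\in I$. This is a contradiction.

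In the second case take $X_1=X=\IN$. The same proof applies, because the $\ve$-$d$-confined operators form a strongly closed set, and both parameters add under sums and differences.
\end{proof}

\begin{lem}\label{scale}
Let $\pi$ be as in Lemma~\ref{uniform}, and suppose that it is injective. There are a function $m\colon Y\to\IN$ and isometries $V_y\colon\cH_y\to\ell_2X$ such that
\begin{itemize}
\item $\log m$ is bornologous;
\item $\pi(a)V_y=V_ya$ for all $a\in\IB(\cH_y)$;
\item every unit vector in the range of $V_y$ is $\frac1{50}$-$m(y)$-sparse.
\end{itemize}
\end{lem}

\begin{proof}
Fix unit vectors $h_y\in\cH_y$, and put $q_y\coloneqq\pi(h_yh_y^*)\neq0$. Let $m_0(y)$ be the least size of the support of a unit vector $\xi$ with $\norm{q_y\xi}\geq\frac12$. This number is finite. Let $\xi_y$ attain it.

Let $E$ be a symmetric entourage, and take $d$ from Lemma~\ref{uniform} with $\ve=\frac1{100}$. For $(y,y')\in E$, the vector $\pi(h_yh_{y'}^*)\xi_{y'}$ lies in the range of $q_y$ and has norm at least $\frac12$. It is within $\frac1{100}$ of a $dm_0(y')$-sparse vector $\xi$, and so $\norm{q_y\xi}\geq\frac{49}{51}\norm\xi>0$. Thus $m_0(y)\leq dm_0(y')$. By symmetry, $\log m_0$ is bornologous.

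Now take $d$ for the diagonal entourage and $\ve=\frac1{100}$. The function $m\coloneqq dm_0$ and the isometries
\[
V_yh\coloneqq\pi(hh_y^*)\xi_y/\norm{q_y\xi_y}
\]
have the required properties.
\end{proof}

\begin{proof}[Proof of (2)$\Rightarrow$(3)]
We have an embedding $\pi\colon\Roe(Y,k)\to\Roe\Univ_X$ for some set $X$. By Lemma~\ref{uniform}, there is $d$ such that $\pi(a)$ is $\frac12$-$d$-width for all $y$ and all contractions $a\in\IB(\cH_y)$. Take $m$ and $V_y$ from Lemma~\ref{scale}, and fix $y$.

Approximate the images under $V_y$ of an orthonormal basis within $\frac1{50}$ by $m(y)$-sparse vectors. The union $X_0$ of their supports satisfies
\[
\abs{X_0}\leq k(y)m(y),\qquad\norm{\Iin_{X_0}V_y}_\HS^2\geq0.99k(y).
\]
Apply Proposition~\ref{lower} with $n=k(y)$ and $N=k(y)m(y)$. Since $\min\{n,D\}\geq n/\log(eN/n)$, we obtain
\[
k(y)\leq Cd\,(1+\log m(y)).
\]
The right side is bornologous.
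\end{proof}

\section{Proof of Theorem C}

\begin{proof}[Proof of necessity]
Suppose that $\Roe(Y,k)$ embeds into $\Ql\Univ$, and take $m$ and $V_y$ from Lemma~\ref{scale}. For a unit vector $h\in\cH_y$, some $m(y)$ coordinates carry at least $0.99$ of the squared norm of $V_yh$. By the Cauchy--Schwarz inequality, $\norm{V_yh}_4^4\geq1/(2m(y))$. On the other hand, the numbers $p_x\coloneqq\norm{V_y^*\delta_x}^2$ are at most one and have sum $k(y)$. For a uniformly random unit vector $h$,
\[
\IE\norm{V_yh}_4^4\leq\frac2{k(y)^2}\sum_xp_x^2\leq\frac2{k(y)}.
\]
Hence $\log k\leq\log(4m)$, and the right side is bornologous.
\end{proof}

\begin{proof}[Proof of sufficiency]
We follow the argument of \cite{Oza25} and \cite[\S4]{Nis26}. Choose isometries $V_n\colon\IC^{2^n}\to\ell_2[4^n]$ that satisfy the second estimate of Lemma~\ref{small}. Fix $r$ and $\ve>0$. There are $\delta>0$ and $n_0$ such that $\norm{\Iin_BV_n}\leq\ve$ whenever $n\geq n_0$ and $\abs B\leq\delta4^n$.

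Let $m,n\geq n_0$ and $\abs{m-n}\leq r$. The $4^m\times4^n$ matrix $\Omega$ with all entries $2^{-m-n}$ has Schur norm at most $2^r$. By Lemma~\ref{sparsify}, it is within $\delta$ of a matrix whose support $\Sigma$ has width at most $d\coloneqq C4^r\delta^{-2}$. If $A\times B$ misses $\Sigma$, then
\[
2^{-m-n}\sqrt{\abs A\abs B}=\norm{\Iin_A\Omega\Iin_B}\leq\delta,
\]
so $\abs A\leq\delta4^m$ or $\abs B\leq\delta4^n$. Therefore $V_maV_n^*$ is $\ve$-$d$-quasi-local for every contraction $a$. We enlarge $d$ to cover the finitely many remaining pairs with $\abs{m-n}\leq r$.

If $\log k$ is bounded above by a bornologous function, then $k\leq2^\ell$ for some bornologous $\ell\colon Y\to\IN$. Regard $\cH_y$ as a subspace of $\IC^{2^{\ell(y)}}$. As in Subsection~\ref{construction}, conjugation by $\bigoplus_yV_{\ell(y)}|_{\cH_y}$ embeds $\Roe(Y,k)$ into $\Ql\Univ$.
\end{proof}

\begin{proof}[Proof of the last assertion]
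Let $Y=\IN$ with its usual metric, and let $k(n)=n^2$. Then $\Roe(Y,k)$ embeds into $\Ql\Univ$. By Theorem~\ref{B}, it does not embed into $\Roe\Univ_X$ for any set $X$, so neither does $\Ql\Univ$. If $\mathcal G$ is a locally compact \'etale groupoid, then $\mathrm C^*_{\mathrm r}\mathcal G$ acts faithfully on $\ell_2\mathcal G$ by the sum of the regular representations. Functions supported on a bisection act as $1$-width operators, so $\mathrm C^*_{\mathrm r}\mathcal G\subset\Roe\Univ_{\mathcal G}$.
\end{proof}

\begin{rem}\label{last}
In \cite[\S4]{Nis26}, separable $\Cstar$-algebras are represented by block-tridiagonal generators with blocks of dimension at most $2^n$. All such tridiagonal operators are then mapped into the quasi-local algebra of a single graph of bounded degree. For blocks of dimension exactly $2^n$, they generate $\Roe(\IN,k)$ with $k(n)=2^n$. By Theorem~\ref{B}, the quasi-local algebra of that graph already embeds into no uniform Roe algebra of a ulf coarse space. The same theorem shows that embedding all tridiagonal operators into $\Roe\Univ$ is possible when the block dimensions are $O(n)$, and impossible when they are $2^n$. Our obstruction uses a nonseparable family of operators, and it does not produce a separable counterexample.
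\end{rem}

\begin{thebibliography}{URQ26}
\bibitem[BB+24]{BB+24} F. P. Baudier, B. M. Braga, I. Farah, A. Vignati and R. Willett, \emph{Embeddings of von Neumann algebras into uniform Roe algebras and quasi-local algebras}, J. Funct. Anal. \textbf{286} (2024).
\bibitem[Bou84]{Bou84} J. Bourgain, \emph{On martingales transforms in finite dimensional lattices with an appendix on the $K$-convexity constant}, Math. Nachr. \textbf{119} (1984), 41--53.
\bibitem[BES22]{BES22} B. M. Braga, J. Eisner and D. Sherman, \emph{Support expansion $\Cstar$-algebras}, arXiv:2211.03739.
\bibitem[BF21]{BF21} B. M. Braga and I. Farah, \emph{On the rigidity of uniform Roe algebras over uniformly locally finite coarse spaces}, Trans. Amer. Math. Soc. \textbf{374} (2021), 1007--1040.
\bibitem[KLS20]{KLS20} R. Kyng, K. Luh and Z. Song, \emph{Four deviations suffice for rank 1 matrices}, Adv. Math. \textbf{375} (2020), 107366.
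\bibitem[Man19]{Man19} V. Manuilov, \emph{On the $\Cstar$-algebra of matrix-finite bounded operators}, arXiv:1807.11020.
\bibitem[Mec19]{Mec19} E. S. Meckes, \emph{The random matrix theory of the classical compact groups}, Cambridge University Press, 2019.
\bibitem[Nis26]{Nis26} H. Nishikawa, \emph{Embeddings of matrix algebras into the universal Roe algebra}, arXiv:2610.05410.
\bibitem[Oza25]{Oza25} N. Ozawa, \emph{Embeddings of matrix algebras into uniform Roe algebras and quasi-local algebras}, arXiv:2310.03677.
\bibitem[Pis89]{Pis89} G. Pisier, \emph{The volume of convex bodies and Banach space geometry}, Cambridge University Press, 1989.
\bibitem[Roe03]{Roe03} J. Roe, \emph{Lectures on coarse geometry}, University Lecture Series 31, Amer. Math. Soc., 2003.
\bibitem[URQ26]{URQ26} \emph{Uniform Roe and quasi-local algebras beyond the metrizable setting}, preprint, arXiv:2612.28603.
\bibitem[Ver18]{Ver18} R. Vershynin, \emph{High-dimensional probability}, Cambridge University Press, 2018.
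\end{thebibliography}

\end{document}
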